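\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[hmargin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\eps}{\varepsilon}
\newcommand{\dth}{\partial_t^h}
\newcommand{\nuev}{\nu^{\mathrm{EV}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{frontmatter}

\title{{\Large\bf Convergence and nonconvergence of the entropy viscosity method for scalar conservation laws}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the entropy viscosity method of Guermond, Pasquetti and Popov converges after shocks have formed. For one-dimensional conservation laws with a uniformly convex flux, we prove convergence to the entropy solution at an algebraic rate. The result holds for continuous finite elements of any degree, implicit Galerkin time stepping of any degree, all bounded initial data, and all positive values of the two tuning constants. It requires neither linear stabilization nor a uniform bound on the numerical solutions. The proof combines an estimate of the residual by the entropy dissipation with an exponentially weighted relative entropy inequality. We also show that the convexity assumption cannot be dropped: for a fixed smooth nonconvex flux and every choice of the tuning constants, the piecewise linear method produces an inadmissible shock.
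\end{abstract}

\begin{keyword}
Entropy Viscosity; Finite Element Methods; Scalar Conservation Laws; Convergence; Error Estimates; Nonclassical Shocks
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

High-order approximations of conservation laws need a dissipative mechanism that acts at shocks and is negligible elsewhere. A widely used mechanism is the \emph{entropy viscosity} of Guermond and Pasquetti~\cite{GP08} and Guermond, Pasquetti and Popov~\cite{GPP11}. In its standard form, the viscosity is $h^2$ times the residual of one entropy equation, divided by the global oscillation of the entropy and capped by a first-order viscosity. No limiters are used, and the construction is the same for all polynomial degrees.

The convergence theory of this method is largely missing. Bonito, Guermond and Popov~\cite{BGP14} established $L^2$ stability for explicit versions. Convergence has been proved for several related schemes. Szepessy~\cite{Sz89} and Johnson, Szepessy and Hansbo~\cite{JSH90} analyzed streamline diffusion methods with shock capturing. Nazarov~\cite{Na13} dispensed with streamline diffusion for a viscosity based on the residual of the conservation law itself. Burman~\cite{Bu07,Bu11} treated the Burgers equation using linear elements and viscosities that enforce a discrete maximum principle. Recently, Wei and Shu~\cite{WS26} proved convergence of damped discontinuous Galerkin methods for convex fluxes, assuming that the approximations are uniformly bounded. To our knowledge, convergence of the entropy viscosity method beyond shock formation has remained open even for the one-dimensional Burgers equation. The numerical evidence is mixed. Good results for convex and nonconvex fluxes are reported in~\cite{GPP11}, whereas Kornelus and Appel\"o~\cite{KA17} observed stagnating errors for moving Burgers shocks in explicit Hermite and discontinuous Galerkin implementations with the $h^2$ scaling.

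There are three obstacles. First, the viscosity may vanish where the solution is rough, so the entropy dissipation does not control the gradient. Second, the scheme provides only one entropy inequality. Third, there is no maximum principle, and an overshoot in one cell weakens the viscosity in all other cells through the normalization.

The purpose of this paper is to resolve the convergence question for implicit Galerkin discretizations in one space dimension. We obtain the following two results:
\begin{itemize}
\item For uniformly convex fluxes, the method converges to the entropy solution at an algebraic rate, for all polynomial degrees, tuning constants and bounded data; see Section~\ref{sec:convergence}.
\item For general smooth fluxes, convergence fails, and no fixed choice of the tuning constants restores it; see Section~\ref{sec:failure}.
\end{itemize}

Our analysis uses several known ideas. Consistency errors are bounded by the entropy dissipation, as in the weak BV arguments of Coquel and LeFloch~\cite{CL91} for difference schemes and of Kuzmin, Luk\'a\v{c}ov\'a-Medvid'ov\'a and \"Offner~\cite{KLO23} for continuous finite elements. For convex fluxes, one entropy characterizes the entropy solution, as shown by Panov~\cite{Pa94} and by De Lellis, Otto and Westdickenberg~\cite{DOW04}. From~\cite{DOW04} we take the idea of localizing the entropy inequality by means of the Hamilton--Jacobi potential. Lamy and Otto~\cite{LO18} made this idea quantitative for bounded weak solutions. The quartic coercivity that we exploit goes back to Tartar~\cite{Ta79}; see also Golse and Perthame~\cite{GoPe13}.

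We now fix the setting. Let $\Omega=\R/\mathbb Z$, $\Omega_T=(0,T)\times\Omega$, and consider
\begin{equation}\label{pde}
\partial_tu+\partial_xf(u)=0\quad\text{in }\Omega_T,\qquad u(0,\cdot)=u_0\in L^\infty(\Omega).
\end{equation}
The \emph{entropy solution} is the unique bounded weak solution in $C([0,T];L^1(\Omega))$ such that
\begin{equation}\label{kruzhkov}
\partial_t|u-\xi|+\partial_x\big[\sign(u-\xi)(f(u)-f(\xi))\big]\le0\qquad\forall\xi\in\R.
\end{equation}
The solution operator obeys the maximum principle and is a contraction in $L^1(\Omega)$~\cite{Kr70}. The entropy that enters the viscosity is denoted by $E$. Except in Section~\ref{sec:failure}, we assume that
\begin{equation}\label{convex}
f,E\in C^2(\R),\qquad 0<\alpha\le f''\le\beta,\qquad \alpha\le E''\le\beta.
\end{equation}
The model case is $f(u)=E(u)=u^2/2$. We write $\|\cdot\|_A$ and $\|\cdot\|_{\infty,A}$ for the norms of $L^2(A)$ and $L^\infty(A)$, and $\osc_Ag=\sup_Ag-\inf_Ag$.

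\section{The entropy viscosity method}
\label{sec:method}

Let $\mathcal T_h$ be a quasi-uniform partition of $\Omega$ into intervals $K$ of length $h_K\le h\le1$. Let $V_h$ be the space of continuous piecewise polynomials of degree $k\ge1$. In time, we use the discontinuous Galerkin method of degree $m\ge0$. Given $0=t_0<t_1<\dots<t_{n_T}=T$, we set
$$
I_n=(t_n,t_{n+1}],\qquad\tau_n=|I_n|,\qquad S_n=I_n\times\Omega,\qquad X_n=\mathbb P_m(I_n)\otimes V_h.
$$
The slab $S_n$ consists of the cells $Q=I_n\times K$. The initial value $u_h^0\in V_h$ is given, and $M$ is a constant with
$$
\|u_0\|_{\infty,\Omega}\le M,\qquad\|u_h^0\|_{\infty,\Omega}\le M.
$$
For a function $u_h$ with $u_h|_{S_n}\in X_n$, we write $u_h^{n+1}=u_h(t_{n+1},\cdot)$ and $[u_h]=u_h(t_n^+,\cdot)-u_h^n$. Define $\ell_n\in\mathbb P_m(I_n)$ by $\int_{I_n}\ell_nz\dt=z(t_n^+)$ for all $z\in\mathbb P_m(I_n)$. Its $L^1$ norm depends only on $m$. The discrete time derivative, the residual and the entropy residual on $S_n$ are
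$$
\dth u_h=\partial_tu_h+\ell_n[u_h],\qquad r=\dth u_h+\partial_xf(u_h),\qquad R=E'(u_h)\,r.
$$
For $m=0$, we have $\dth u_h=(u_h^{n+1}-u_h^n)/\tau_n$, which gives the backward Euler method.

The scheme determines $u_h|_{S_n}\in X_n$ from
\begin{equation}\label{scheme}
\int_{S_n}\big(r\phi+\nu\,\partial_xu_h\,\partial_x\phi\big)\dx\dt=0\qquad\forall\phi\in X_n,
\end{equation}
where $\nu$ takes a constant value $\nu_Q$ on each cell. Following~\cite{GPP11}, we choose constants $c_{\max},c_E>0$ and define
\begin{equation}\label{ev}
\nuev_Q=\min\left\{c_{\max}h_K\|f'(u_h)\|_{\infty,Q},\ \frac{c_Eh_K^2\|R\|_{\infty,Q}}{N_n}\right\},\quad
N_n=\Big\|E(u_h^n)-\int_\Omega E(u_h^n)\dx\Big\|_{\infty,\Omega}.
\end{equation}
If $N_n=0$, the second entry of the minimum is omitted.

Since no uniform bound for $u_h$ is known, we keep track of the amplitudes
$$
B_Q=1+\|u_h\|_{\infty,Q}+\|u_h^n\|_{\infty,K},\qquad B_n=\max_{Q\subset S_n}B_Q,\qquad H_n=hB_n^2.
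$$
We admit every viscosity such that
\begin{equation}\label{class}
\nuev_Q\le\nu_Q\le C_\nu hB_n\qquad\forall Q\subset S_n
\end{equation}
with a fixed constant $C_\nu$. This includes $\nu=\nuev$. It also includes the variants in which $h_K^2$ is replaced by $h_K$, the cap uses the global maximum of $|f'(u_h)|$, nonnegative jump terms are added to $\|R\|_{\infty,Q}$, or a maximum over neighboring cells is taken.

The time steps are subject to the CFL condition
\begin{equation}\label{cfl}
\tau_nB_n\le\lambda h.
\end{equation}
For $m\le1$, the constant $\lambda>0$ is arbitrary. For $m\ge2$, we require $\lambda\le\lambda_*$, where $\lambda_*>0$ is independent of $h$ and is fixed in the proof of Lemma~\ref{lem:energy}. No lower bound on $\tau_n$ is imposed, so the time discretization may be arbitrarily weakly dissipative.

In Sections~\ref{sec:stability}--\ref{sec:convergence}, the positive constants $c$ and $C$ may depend on $f$, $E$, $k$, $m$, $c_{\max}$, $c_E$, $C_\nu$, $\lambda$, $M$, $T$ and the quasi-uniformity constant. We use inverse estimates and the equivalence of norms for polynomials on a cell without further comment.

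\section{Stability analysis}
\label{sec:stability}

The dissipation of the square entropy on a cell $Q=I_n\times K$ is
$$
D_Q=\nu_Q\|\partial_xu_h\|_Q^2+\tfrac12\|[u_h]\|_K^2.
$$

\begin{lemma}[Entropy stability]\label{lem:energy}
Every solution of \eqref{scheme}, \eqref{class}, \eqref{cfl} satisfies
\begin{gather}
\sup_t\|u_h(t,\cdot)\|_\Omega^2+\sum_QD_Q\le C,\label{energy}\\
H_n\le C,\qquad \nu_Q+hB_n+\tau_nB_n^2\le Ch^{1/2},\label{crude}\\
|Q|B_Q^4\le C\Big(|Q|+\int_Qu_h^4\dx\dt+h^{1/2}D_Q\Big).\label{B4}
\end{gather}
\end{lemma}

\begin{proof}
The choice $\phi=u_h$ in \eqref{scheme} gives
\begin{equation}\label{identity}
\tfrac12\|u_h^{n+1}\|_\Omega^2+\sum_{Q\subset S_n}D_Q=\tfrac12\|u_h^n\|_\Omega^2.
\end{equation}
This bounds the total dissipation and both one-sided limits of $\|u_h\|_\Omega$ at each $t_n$. It proves \eqref{energy} for $m\le1$.

For $m\ge2$, we take $\phi=\dth u_h$ and obtain $\|\dth u_h\|_{S_n}\le Ch^{-1}B_n\|u_h\|_{S_n}$. The map $z\mapsto z'+\ell_nz(t_n^+)$ is injective on $\mathbb P_m(I_n)$. Indeed, the pairing of the image with $z$ is $\frac12z(t_{n+1})^2+\frac12z(t_n^+)^2$, so an element of the kernel has $z(t_n^+)=0$ and $z'=0$. By scaling,
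\begin{equation}\label{lift}
\sup_{t\in I_n}|u_h(t,x)-u_h^n(x)|\le C\tau_n^{1/2}\|\dth u_h(\cdot,x)\|_{I_n}.
\end{equation}
Hence $\sup_{I_n}\|u_h-u_h^n\|_\Omega\le C_*\lambda\sup_{I_n}\|u_h\|_\Omega$ with $C_*$ independent of $\lambda$. Estimate \eqref{energy} follows for $\lambda\le\lambda_*:=1/(2C_*)$.

An inverse estimate now gives $B_n\le Ch^{-1/2}$, which implies \eqref{crude}. Finally, \eqref{B4} follows from $B_Q\le1+2\|u_h\|_{\infty,Q}+\|[u_h]\|_{\infty,K}$ and $|Q|\,\|[u_h]\|_{\infty,K}^4\le C\tau_nB_n^2\|[u_h]\|_K^2$.
\end{proof}

\begin{lemma}[Existence]\label{lem:existence}
Let $A_n=1+\|u_h^n\|_{\infty,\Omega}$ and $\tau_n=\min\{\lambda'h/A_n,\,T-t_n\}$. If $\lambda'>0$ is sufficiently small, independently of $h$, then \eqref{scheme} with $\nu=\nuev$ has a solution satisfying \eqref{cfl}, and $T$ is reached in finitely many steps.
\end{lemma}

\begin{proof}
For $z\in X_n$ with $\|z-u_h^n\|_{\infty,S_n}\le A_n$, define $\tilde z\in X_n$ by
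$$
\int_{S_n}\dth\tilde z\,\phi\dx\dt=\int_{S_n}\big(f(z)-\nuev(z)\partial_xz\big)\partial_x\phi\dx\dt\qquad\forall\phi\in X_n.
$$
The map $z\mapsto\tilde z$ is continuous, and $|f(z)-\nuev(z)\partial_xz|\le CA_n^2$. On quasi-uniform meshes, the $L^2$ projection onto $V_h$ is uniformly bounded in $L^p$ for $1\le p\le\infty$~\cite{DDW75}. The same is then true of the projection onto $X_n$, and duality gives $\|\dth\tilde z\|_{\infty,S_n}\le CA_n^2/h$. By \eqref{lift}, we have $\|\tilde z-u_h^n\|_{\infty,S_n}\le C\lambda'A_n\le A_n$. Brouwer's theorem yields a solution with $B_n\le3A_n$, so \eqref{cfl} holds if $\lambda'\le\lambda/3$. Since $A_n\le Ch^{-1/2}$ by \eqref{identity}, the number of steps is finite.
\end{proof}

The next lemma replaces the weak BV estimate. It shows that the dissipation controls the residual, even in the presence of a slowly varying weight. We denote by $\Pi$ a tensor product Lagrange interpolation operator onto $X_n$ whose spatial nodes include the mesh points.

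\begin{lemma}[Weighted residual estimate]\label{lem:residual}
There is $\kappa_0\in(0,1]$ with the following property. Let $0<\kappa\le\kappa_0$ and $\mu\ge h^{1/2}$. Let $a>0$ be continuous on $\overline{S_n}$, with $\osc_Q\log a\le\kappa$ for all $Q\subset S_n$, and set $a_Q=\inf_Qa$. Then
\begin{equation}\label{residual}
\sum_{Q\subset S_n}a_Qh^2\|r\|_Q^2\le C\sum_{Q\subset S_n}a_Q\left[\kappa^2|Q|B_Q^4+\mu D_Q+\Big(\frac{H_n}{\kappa^3\mu}\Big)^4|Q|\right].
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_Q=h\|r\|_Q$ and $y_Q=h\|\partial_xf(u_h)\|_Q$. Since $|f'(u_h)|\le CB_Q$, we have
\begin{equation}\label{ybound}
y_Q\le ChB_Q\|\partial_xu_h\|_Q\le C|Q|^{1/2}B_Q^2.
\end{equation}
Let $p=\dth u_h=r-\partial_xf(u_h)$ and choose $\phi=\Pi(ap)$ in \eqref{scheme}. On each cell,
$$
\|\phi-a_Qp\|_Q\le C\kappa a_Q\|p\|_Q,\qquad\|\partial_x\phi\|_Q\le Ch^{-1}a_Q\|p\|_Q,\qquad h\|p\|_Q\le\rho_Q+y_Q.
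$$
Using $r^2=rp+r\,\partial_xf(u_h)$, we obtain
$$
\sum_Qa_Q\rho_Q^2\le\sum_Qa_Q\Big[P_Q+C\big(\kappa\rho_Q+\|\nu\partial_xu_h\|_Q\big)(\rho_Q+y_Q)\Big],\quad P_Q=h^2\int_Q|r|\,|\partial_xf(u_h)|\dx\dt.
$$
By \eqref{crude} and \eqref{ybound}, both $\|\nu\partial_xu_h\|_Q^2$ and $\|\nu\partial_xu_h\|_Q\,y_Q$ are at most $Ch^{1/2}D_Q$. For small $\kappa_0$, the second term in the square brackets is therefore bounded by $\frac14\rho_Q^2+C(\kappa^2|Q|B_Q^4+\mu D_Q)$. With $Y=H_n/(\kappa^3\mu)$, it remains to show that
\begin{equation}\label{local}
P_Q\le\tfrac14\rho_Q^2+C\big(\kappa^2|Q|B_Q^4+\mu D_Q+Y^4|Q|\big).
\end{equation}

The inequality $P_Q\le\frac14\rho_Q^2+y_Q^2$ proves \eqref{local} in each of the following cases:
\begin{itemize}
\item $h\|\partial_xu_h\|_{\infty,Q}\le\kappa B_Q$, because then $y_Q^2\le C\kappa^2|Q|B_Q^4$;
\item $B_Q\le Y$, because then $y_Q^2\le CY^4|Q|$;
\item $\nu_Q\ge c_{\max}h_K\|f'(u_h)\|_{\infty,Q}$, because then $y_Q^2\le ChB_QD_Q\le C\mu D_Q$.
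\end{itemize}
Suppose that none of them occurs. Then $\nu_Q$ is at least the second entry of the minimum in \eqref{ev}. Since $N_n\le CB_n^2$, it follows that
\begin{equation}\label{Dlower}
D_Q\ge c\,B_n^{-2}h^2|Q|\,\|R\|_{\infty,Q}\|\partial_xu_h\|_{\infty,Q}^2.
\end{equation}
Let $u_*$ be the zero of $E'$ and let $Q'=\{(t,x)\in Q:|u_h-u_*|\le\kappa^2B_Q\}$. For fixed $t$, the polynomial $u_h(t,\cdot)|_K$ has at most $k$ intervals of monotonicity. Hence $\int_{Q'}|\partial_xu_h|\dx\dt\le2k\tau_n\kappa^2B_Q$, and
$$
h^2\|\partial_xf(u_h)\|_{Q'}^2\le Ch^2B_Q^2\|\partial_xu_h\|_{\infty,Q}\,\tau_n\kappa^2B_Q\le C\kappa^2|Q|B_Q^4.
$$
Thus $Q'$ contributes at most $\frac14\rho_Q^2+C\kappa^2|Q|B_Q^4$ to $P_Q$. On $Q\setminus Q'$, we have $|r|\le\|R\|_{\infty,Q}/(\alpha\kappa^2B_Q)$. By \eqref{Dlower}, the contribution of this set is at most
$$
\frac{Ch^2|Q|}{\kappa^2}\|R\|_{\infty,Q}\|\partial_xu_h\|_{\infty,Q}
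\le\frac{CB_n^2D_Q}{\kappa^2\|\partial_xu_h\|_{\infty,Q}}
\le\frac{CH_nD_Q}{\kappa^3B_Q}\le C\mu D_Q.
$$
This proves \eqref{local}.
\end{proof}

\begin{remark}
The results of this section do not use the convexity of $f$. They need only the growth condition $|f'(\xi)|\le C(1+|\xi|)$. The normalization enters the estimates only through $N_n\le CB_n^2$, so it may also be replaced by a fixed positive number.
\end{remark}

\section{Consistency with the Hamilton--Jacobi equation}
\label{sec:consistency}

In this section, $u$ denotes the entropy solution with initial value $u_h^0$, and functions on $\Omega$ are identified with periodic functions on $\R$. Let $f^*$ be the Legendre transform of $f$ and define
\begin{equation}\label{hopflax}
U^0(x)=\int_0^xu_h^0(y)\,\mathrm dy,\qquad U(t,x)=\min_{p\in\R}\big[U^0(x-pt)+tf^*(p)\big].
\end{equation}
We recall the following classical facts~\cite[Sections 3.3 and 3.4]{Evans}. The function $U$ is Lipschitz on $[0,\infty)\times\R$, with $\partial_xU=u$ and $\partial_tU=-f(u)$ almost everywhere. The minimizers in \eqref{hopflax} satisfy $|p|\le C$. Moreover, $x-tf'(u(t,x))$ is nondecreasing in $x$, that is,
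\begin{equation}\label{oleinik}
\partial_xf'(u(t,\cdot))\le1/t\quad\text{in the sense of distributions}.
\end{equation}
We first construct a discrete counterpart of $U$.

\begin{lemma}[Discrete potential]\label{lem:potential}
There is a Lipschitz function $Z$ on $[0,T]\times\R$ such that $Z(0,\cdot)=U^0$, the difference $Z-U$ is periodic in $x$, $|Z-U|\le C$, and
\begin{equation}\label{Zeq}
\partial_tZ=-f(u_h)+e_1,\qquad\partial_xZ=u_h+e_2.
\end{equation}
On each cell $Q$, the function $e_1$ is independent of $t$, and
\begin{equation}\label{Zest}
\osc_QZ\le ChB_Q,\qquad\|e_1\|_Q^2+B_Q^2\|e_2\|_Q^2\le C\big(h^2\|r\|_Q^2+h^{1/2}D_Q\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_K^n$ be the mean of $f(u_h)-\nu\partial_xu_h$ over $I_n\times K$. Consider the piecewise linear hat function $\phi$ supported on two adjacent elements $K_-$ (left) and $K_+$ (right). By \eqref{scheme},
\begin{equation}\label{fluxform}
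\int_\Omega(u_h^{n+1}-u_h^n)\phi\dx=\tau_n(F^n_{K_-}-F^n_{K_+}).
\end{equation}
For any primitive of $u_h^{n+1}-u_h^n$, the left-hand side equals its mean over $K_+$ minus its mean over $K_-$. Starting from $U^0$, we can therefore choose primitives $U^n$ of $u_h^n$ such that
\begin{equation}\label{means}
\frac1{h_K}\int_K(U^{n+1}-U^n)\dx=-\tau_nF_K^n\qquad\forall K.
\end{equation}
The scheme conserves mass, so $U^n-U^0$ is periodic. For $t\in I_n$, define
$$
e_1=\frac1{\tau_n}\Big(U^{n+1}-U^n+\int_{I_n}f(u_h)\ds\Big),\qquad
Z(t,\cdot)=U^n+\int_{t_n}^t\big(e_1-f(u_h)\big)\ds.
$$
Then $Z(t_{n+1},\cdot)=U^{n+1}$, so $Z$ is Lipschitz, and the first equation in \eqref{Zeq} holds.

Let $\bar r$ be the mean of $r$ over $I_n$. We have $\partial_xe_1=\bar r$. By \eqref{means}, the mean of $e_1$ over $Q$ equals that of $\nu\partial_xu_h$. The Poincar\'e inequality gives
$$
\|e_1\|_Q^2\le C\big(h^2\|r\|_Q^2+\nu_QD_Q\big).
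$$
Differentiating $Z$ in $x$ and using $\partial_xf(u_h)=r-\dth u_h$, we find that
$$
e_2=[u_h]\Big(\int_{t_n}^t\ell_n\ds-1\Big)+\int_{t_n}^t(\bar r-r)\ds,\qquad
\|e_2\|_Q^2\le C\big(\tau_nD_Q+\tau_n^2\|r\|_Q^2\big).
$$
The second estimate in \eqref{Zest} follows from \eqref{cfl} and \eqref{crude}.

Next, $\tau_n|f(u_h)|$ and $\tau_n|F_K^n|$ are bounded on $Q$ by $C\tau_nB_nB_Q\le ChB_Q$. The oscillations of $U^n$ and $U^{n+1}$ on $K$ are at most $hB_Q$. By \eqref{means}, we get $\tau_n|e_1|\le ChB_Q$ and hence $\osc_QZ\le ChB_Q$. Finally, \eqref{energy} and \eqref{crude} bound $f(u_h)-\nu\partial_xu_h$ in $L^1(\Omega_T)$. Summing \eqref{means} shows that $|\int_0^1U^n\dx|\le C$. Since $\osc_{[0,1]}U^n\le\|u_h^n\|_\Omega\le C$, we conclude that $|Z-U|\le C$.
\end{proof}

Convexity of $f$ will give an upper bound for $Z-U$. The lower bound requires the entropy inequality. For $0<\eps\le1$, let
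$$
V(t,x)=\int_{(0,1)^2}U(t+\eps s,x+\eps y)\chi(s,y)\ds\,\mathrm dy,\qquad v=\partial_xV,
$$
where $\chi\in C_c^\infty((0,1)^2)$ is a fixed probability density. By Jensen's inequality and the Lipschitz continuity of $U$,
\begin{equation}\label{V}
\partial_tV+f(v)\le0,\qquad|V-U|\le C\eps,\qquad|\partial_tV|+|v|\le C,\qquad|\partial_tv|+|\partial_xv|\le C/\eps.
\end{equation}
We introduce a periodic weight that is large where $Z$ lies below $V$, and the associated weighted relative entropy:
$$
a=\exp\Big(\frac{V-Z}{\eps^3}\Big),\qquad
\Phi_n=\int_\Omega a(t_n,\cdot)\Big[\tfrac12\big(u_h^n-v(t_n,\cdot)\big)^2+\eps\Big]\dx.
$$

\begin{lemma}[Weighted relative entropy inequality]\label{lem:weighted}
There are $\eps_0,c_1>0$ such that, if $\eps\le\eps_0$ and $h^{1/2}\le c_1\eps^5$, then
\begin{equation}\label{weighted}
\Phi_{n+1}+\frac c{\eps^3}\int_{S_n}a\,(u_h-v)^4\dx\dt\le\Big[1+\frac{C\tau_n}{\eps^2}\big(1+\eps^{-48}H_n^4\big)\Big]\Phi_n.
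\end{equation}
\end{lemma}

\begin{proof}
All sums run over $Q\subset S_n$. Until $c_1$ is fixed in the last step, the constants do not depend on it. By \eqref{Zest}, \eqref{V} and \eqref{crude},
\begin{equation}\label{osca}
\osc_Q\log a\le ChB_Q\eps^{-3}\le Cc_1\eps^2\le\eps^2
\end{equation}
if $c_1$ is small. In particular, $a_Q\le a\le3a_Q$ on $Q$. We will bound all error terms by $C\sum a_Q\mathcal E_Q$, where
$$
\mathcal E_Q=\eps^{-1}|Q|B_Q^4+\eps^{-5}\big(h^2\|r\|_Q^2+h^{1/2}D_Q\big).
$$

\emph{Step 1: the entropy balance.} Set
$$
w=u_h-v,\qquad\eta=\tfrac12w^2+\eps,\qquad q=\int_v^{u_h}(\xi-v)f'(\xi)\,\mathrm d\xi+\eps f'(v).
$$
In $S_n$, the chain rule gives
$$
\partial_t\eta+\partial_xq=w\big(r-\ell_n[u_h]\big)+g,\qquad
g=-w\,\partial_tv-\big(f(u_h)-f(v)\big)\partial_xv+\eps f''(v)\partial_xv.
$$
At $t_n$, the function $\eta$ jumps by $w(t_n^+)[u_h]-\frac12[u_h]^2$. We multiply by $a$ and integrate. With $\psi=aw$, the result is
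\begin{equation}\label{balance}
\Phi_{n+1}-\Phi_n=J_1+J_2+J_3+\int_{S_n}ag\dx\dt-\frac12\int_\Omega a(t_n,\cdot)[u_h]^2\dx,
\end{equation}
where
\begin{gather*}
J_1=\int_{S_n}(\eta\,\partial_ta+q\,\partial_xa)\dx\dt,\qquad J_2=\int_{S_n}r\psi\dx\dt,\\
J_3=\int_\Omega[u_h]\Big(\psi(t_n^+,\cdot)-\int_{I_n}\ell_n\psi\dt\Big)\dx.
\end{gather*}
Since $|g|\le CB_Q^2/\eps$, the integral of $ag$ is at most $C\sum a_Q\mathcal E_Q$.

\emph{Step 2: the derivatives of the weight.} By \eqref{Zeq} and \eqref{V},
$$
\eps^3\partial_ta\le a\big(f(u_h)-f(v)-e_1\big),\qquad\eps^3\partial_xa=-a(w+e_2).
$$
Writing $\bar\xi=(u_h+v)/2$, we obtain
\begin{align*}
\frac{\eps^3}a(\eta\,\partial_ta+q\,\partial_xa)
&\le-w\int_v^{u_h}(\xi-\bar\xi)f'(\xi)\,\mathrm d\xi+\eps\big(f(u_h)-f(v)-f'(v)w\big)-e_1\eta-e_2q\\
&\le-\frac\alpha{12}w^4+\frac{\beta\eps}2w^2+CB_Q^2\big(|e_1|+B_Q|e_2|\big).
\end{align*}
Here we used that $f'(\xi)$ can be replaced by $f'(\xi)-f'(\bar\xi)$ in the integral. By Young's inequality, the last line is at most
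$$
-\frac\alpha{24}w^4+C\eps^2B_Q^4+C\eps^{-2}\big(e_1^2+B_Q^2e_2^2\big).
$$
In view of \eqref{Zest}, this shows that
\begin{equation}\label{J1}
J_1\le\sum a_Q\Big[-\frac\alpha{24\eps^3}\int_Qw^4\dx\dt+C\mathcal E_Q\Big].
\end{equation}

\emph{Step 3: the discrete terms.} Let $v_Q$ be a value of $v$ on $Q$, and write
$$
\psi=a_Q(u_h-v_Q)+\zeta,\qquad\zeta=(a-a_Q)w-a_Q(v-v_Q)\quad\text{on }Q.
$$
By \eqref{osca} and \eqref{V}, we have $|\zeta|\le Ca_QhB_Q^2\eps^{-3}$. The first part of $\psi$ is reproduced by $\Pi$. Testing \eqref{scheme} with $\Pi\psi$ therefore yields
\begin{align}
J_2&=\sum\int_Q\Big[r(\zeta-\Pi\zeta)-a_Q\nu(\partial_xu_h)^2-\nu\,\partial_xu_h\,\partial_x\Pi\zeta\Big]\dx\dt\nonumber\\
&\le\sum a_Q\Big[-\nu_Q\|\partial_xu_h\|_Q^2+C\eps^{-3}|Q|^{1/2}B_Q^2\big(h\|r\|_Q+\|\nu\partial_xu_h\|_Q\big)\Big]\nonumber\\
&\le\sum a_Q\big[-\nu_Q\|\partial_xu_h\|_Q^2+C\mathcal E_Q\big].\label{J2}
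\end{align}

The expression $\psi(t_n^+,x)-\int_{I_n}\ell_n\psi\dt$ is unchanged if we subtract from $\psi$ the function $a(t_n,x)(u_h(t,x)-v(t_n,x))$, which is a polynomial of degree $m$ in $t$. Since $|\partial_ta|\le Ca_Q\eps^{-3}(B_Q^2+|e_1(x)|)$, the remainder is bounded by $Ca_Q\tau_n\eps^{-3}B_Q(B_Q^2+|e_1(x)|)$. Moreover, $\|B_Q[u_h]\|_Q^2\le2\tau_nB_n^2D_Q\le Ch^{1/2}D_Q$. Hence
\begin{equation}\label{J3}
J_3\le C\eps^{-3}\sum a_Q\|B_Q[u_h]\|_Q\big(|Q|^{1/2}B_Q^2+\|e_1\|_Q\big)\le C\sum a_Q\mathcal E_Q.
\end{equation}

\emph{Step 4: absorption of the errors.} Inserting \eqref{J1}--\eqref{J3} into \eqref{balance} gives
\begin{equation}\label{collected}
\Phi_{n+1}-\Phi_n\le\sum a_Q\Big[-D_Q-\frac\alpha{24\eps^3}\int_Qw^4\dx\dt+C\mathcal E_Q\Big].
\end{equation}
By \eqref{osca}, Lemma~\ref{lem:residual} applies with $\kappa=\eps^2$ and $\mu=c_1\eps^5$, provided that $\eps_0^2\le\kappa_0$. Together with \eqref{B4} and $|v|\le C$, it gives
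$$
\sum a_Q\mathcal E_Q\le C\sum a_Q\Big[c_1D_Q+\frac1\eps\int_Qw^4\dx\dt+\big(\eps^{-1}+c_1^{-4}\eps^{-49}H_n^4\big)|Q|\Big].
$$
We fix $c_1$ so that the first term is absorbed by $-D_Q$ in \eqref{collected}. We then fix $\eps_0$ so that the second term is absorbed by half of the negative quartic term. Since $\sum a_Q|Q|\le\tau_n\Phi_n/\eps$, inequality \eqref{weighted} follows.
\end{proof}

\section{Convergence to the entropy solution for convex fluxes}
\label{sec:convergence}

We apply Lemma~\ref{lem:weighted} twice. With a fixed $\eps$, it shows that overshoots are too small and too rare to disable the viscosity. With $\eps$ equal to a power of $h$, it then gives the error estimate.

\begin{theorem}[Convergence of the entropy viscosity method]\label{thm:convergence}
Assume \eqref{convex}, and let $k\ge1$, $m\ge0$ and $c_{\max},c_E>0$ be arbitrary. Let $u$ be the entropy solution of \eqref{pde}. Then every solution $u_h$ of \eqref{scheme}, \eqref{class}, \eqref{cfl} satisfies $\|u_h\|_{L^4(\Omega_T)}\le C$ and
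\begin{equation}\label{rate}
\|u_h-u\|_{L^2(\Omega_T)}\le C\Big(h^{1/100}+\|u_h^0-u_0\|_{L^1(\Omega)}^{1/2}\Big).
\end{equation}
In particular, if $u_h^0$ is the $L^2$ projection of $u_0\in L^\infty(\Omega)$, then $u_h\to u$ in $L^p(\Omega_T)$ as $h\to0$ for all $1\le p<4$.
\end{theorem}

\begin{proof}
By the maximum principle and the $L^1$ contraction property, it suffices to prove \eqref{rate} for $u_0=u_h^0$. By Lemma~\ref{lem:energy}, we may also assume that $h$ is small.

\emph{Step 1: control of overshoots.} Take $\eps=\eps_0$ in Lemma~\ref{lem:weighted}. Then $c\le a\le C$ by Lemma~\ref{lem:potential}, and $H_n\le C$ by \eqref{crude}. Iterating \eqref{weighted} gives $\Phi_n\le C$, and summing it gives $\|u_h\|_{L^4(\Omega_T)}\le C$. By \eqref{B4}, \eqref{energy} and \eqref{crude},
\begin{equation}\label{H4}
\sum_Q|Q|B_Q^4\le C,\qquad\sum_n\tau_nH_n^4\le C\sum_n\tau_nH_n^2\le Ch\sum_Q|Q|B_Q^4\le Ch.
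\end{equation}

\emph{Step 2: a lower bound for the potential.} From now on, let $\eps=h^{1/48}$. The assumptions of Lemma~\ref{lem:weighted} hold for small $h$. Since $|V-Z|\le C\eps$ at $t=0$, we have $\Phi_0\le\exp(C\eps^{-2})$. By \eqref{weighted} and \eqref{H4},
$$
\Phi_n\le\Phi_0\exp\Big(C\eps^{-2}\sum_l\tau_l\big(1+h^{-1}H_l^4\big)\Big)\le\exp(C\eps^{-2}).
$$
On a cell $Q\subset S_n$, we have $a\le3a_Q\le C\Phi_n/(\eps h)$. Taking logarithms, we obtain $V-Z\le C\eps+C\eps^3|\log\eps|\le C\eps$. Thus there is a constant $C_1$ such that
\begin{equation}\label{lower}
W:=Z-U+C_1\eps\ge0\quad\text{in }\overline{\Omega_T}.
\end{equation}

\emph{Step 3: an upper bound in the mean.} We use Lemma~\ref{lem:residual} with $a\equiv1$, $\kappa=\eps^2$ and $\mu=\eps^5$. Summing over $n$ and invoking \eqref{Zest}, \eqref{energy} and \eqref{H4}, we find that
\begin{equation}\label{esmall}
\|e_1\|_{\Omega_T}^2+\|e_2\|_{\Omega_T}^2\le C\big(\eps^4+\eps^5+\eps^{-44}h+h^{1/2}\big)\le C\eps^4.
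\end{equation}
Fix $(t,x)$ and a minimizer $p$ in \eqref{hopflax}. By \eqref{Zeq} and the definition of $f^*$,
$$
\partial_tZ+p\,\partial_xZ\le f^*(p)+|e_1|+C|e_2|.
$$
We integrate this inequality along the lines $s\mapsto(s,x+y-p(t-s))$, $0<s<t$, and average over $y\in(0,\eps)$. Since $U^0$ is Lipschitz, \eqref{esmall} gives
$$
\frac1\eps\int_0^\eps Z(t,x+y)\,\mathrm dy\le U(t,x)+M\eps+\frac C\eps\int_{\Omega_T}(|e_1|+|e_2|)\dx\dt\le U(t,x)+C\eps.
$$
Now integrate over $x\in(0,1)$. Because $\int_0^1[Z(t,x+y)-Z(t,x)]\dx=y\int_\Omega u_h^0\dx$, we arrive at
\begin{equation}\label{upper}
\int_\Omega W(t,x)\dx\le C\eps\qquad\forall t\in[0,T].
\end{equation}

\emph{Step 4: strong convergence.} By \eqref{convex} and \eqref{Zeq},
$$
\frac\alpha2(u_h-u)^2\le f(u_h)-f(u)-f'(u)(u_h-u)=-\partial_tW-f'(u)\partial_xW+e_1+f'(u)e_2.
$$
We integrate over $(\eps,T)\times\Omega$. Using \eqref{oleinik}, \eqref{lower}, \eqref{esmall} and \eqref{upper}, we obtain
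$$
\frac\alpha2\int_\eps^T\|u_h-u\|_\Omega^2\dt\le\int_\Omega W(\eps,x)\dx+\int_\eps^T\frac1t\int_\Omega W\dx\dt+C\eps^2\le C\eps|\log\eps|.
$$
The time interval $(0,\eps)$ contributes at most $C\eps$ by \eqref{energy}. Hence $\|u_h-u\|_{\Omega_T}\le Ch^{1/96}|\log h|^{1/2}$, which implies \eqref{rate}.

The $L^2$ projections of $u_0$ are uniformly bounded~\cite{DDW75} and converge to $u_0$ in $L^1(\Omega)$. The last assertion therefore follows by interpolation between $L^2$ and $L^4$.
\end{proof}

\begin{remark}
The use of the one-sided bound \eqref{oleinik} in Step~4 is in the spirit of Nessyahu and Tadmor~\cite{NT92}. Here it is needed only for the exact solution. We have not optimized the exponent in \eqref{rate} and do not expect it to be sharp.
\end{remark}

\section{Failure of convergence for a nonconvex flux}
\label{sec:failure}

We now fix any flux such that
\begin{equation}\label{badflux}
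f\in C_c^\infty((1,2)),\qquad\gamma:=\int_\R f(\xi)\,\mathrm d\xi>0,\qquad f(\xi_0)<0\ \text{ for some }\xi_0.
\end{equation}
For $M>2$, the stationary jump $M\sign x$ is a weak solution that dissipates the square entropy at rate $\gamma$. It is inadmissible, because the left-hand side of \eqref{kruzhkov} with $\xi=\xi_0$ is the positive measure $-2f(\xi_0)\delta_{x=0}$.

We take $E(u)=u^2/2$, $k=1$, $m=0$ and $\nu=\nuev$. The mesh has nodes $x_j=jh$, where $h=1/(2J)$ and indices are taken modulo $2J$. The initial value is the square wave that equals $-M$ on $(-\frac12,0]$ and $M$ on $(0,\frac12]$, and $u_h^0$ is its nodal interpolant. Solutions satisfying \eqref{cfl} exist for every $\lambda>0$ by Lemma~\ref{lem:existence}.

\begin{theorem}[Convergence to an inadmissible shock]\label{thm:failure}
Let $f$ satisfy \eqref{badflux}. For all $c_{\max},c_E>0$, there are $\lambda_0,M_0,T>0$ with the following property. If $M\ge M_0$ and $\lambda\le\lambda_0$, then every family of solutions of the above scheme that obeys \eqref{cfl} satisfies
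$$
u_h\to M\sign x\quad\text{in }L^1\big((0,T)\times(-\tfrac18,\tfrac18)\big)\quad\text{as }h\to0.
$$
In particular, no subsequence converges to the entropy solution.
\end{theorem}

\begin{proof}
In this proof, $c$ and $C$ depend only on $f$, $c_{\max}$ and $c_E$. We take $M$ large and then $h$ small. The symbol $o(1)$ denotes quantities that tend to zero as $h\to0$, uniformly in $n$, for fixed $M$.

Let $u_j^n=u_h^n(x_j)$, $\Delta_j^n=u_{j+1}^n-u_j^n$ and $K_j=[x_j,x_{j+1}]$. Let $\nu_j$ be the viscosity on $I_n\times K_j$. By \eqref{fluxform}, the scheme reads
\begin{equation}\label{nodal}
\big(\mathcal M(u^{n+1}-u^n)\big)_j=\frac{\tau_n}h(F_{j-1}^n-F_j^n),\qquad
F_j^n=\frac1h\int_{K_j}f(u_h^{n+1})\dx-\frac{\nu_j}h\Delta_j^{n+1}.
\end{equation}
The scaled mass matrix and its inverse are given by
$$
(\mathcal Mz)_j=\frac{z_{j-1}+4z_j+z_{j+1}}6,\qquad
(\mathcal M^{-1}z)_j=\sqrt3\sum_{i\in\mathbb Z}(-\vartheta)^{|i|}z_{j+i},\qquad\vartheta=2-\sqrt3.
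$$
The absolute values of the coefficients of $\mathcal M^{-1}$ sum to $3$. If the range of $u_h^{n+1}$ on $K_j$ does not meet $[1,2]$, then $\nu_j=0$ and $F_j^n=0$. In general, $|F_j^n|\le CB_n$. By \eqref{cfl}, we can fix $\lambda_0$ so that
\begin{equation}\label{smallstep}
|u_j^{n+1}-u_j^n|\le1\qquad\forall j,n.
\end{equation}

\emph{Step 1: viscosity dominates on steep elements.} Let $L_j=\|f'(u_h^{n+1})\|_{\infty,K_j}$ and $\Delta=\Delta_j^{n+1}$. We claim that
\begin{equation}\label{steep}
\|u_h^n\|_{\infty,\Omega}\le3M,\quad|\Delta|\ge M/3\qquad\Longrightarrow\qquad F_j^n\sign\Delta\le-cL_j.
\end{equation}
The range of $u_h^{n+1}$ on $K_j$ is not contained in $[1,2]$, so $|f(u_h^{n+1})|\le L_j$ there. The first term of $F_j^n$ is thus bounded in modulus by $L_j/|\Delta|$. On $K_j$, we have
$$
R=u_h^{n+1}\big(p+f'(u_h^{n+1})\Delta/h\big),
$$
where $p=\dth u_h$ is affine. On at least half of $K_j$, we have $|u_h^{n+1}|\ge2$ and hence $|p|\le|R|$. It follows that $\|p\|_{\infty,K_j}\le C\|R\|_{\infty,K_j}$. Since $u_h^{n+1}\ge1$ wherever $f'(u_h^{n+1})\ne0$, we obtain $L_j|\Delta|\le Ch\|R\|_{\infty,K_j}$. As $N_n\le9M^2/2$, definition \eqref{ev} gives
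$$
\frac{\nu_j}h|\Delta|\ge L_j\min\Big\{c_{\max}|\Delta|,\ \frac{c\Delta^2}{M^2}\Big\}\ge cL_j.
$$
This proves \eqref{steep} for large $M$.

\emph{Step 2: a uniform bound.} We show by induction that $\max_j|(\mathcal Mu^n)_j|\le M$, which implies
\begin{equation}\label{sup}
\|u_h^n\|_{\infty,\Omega}\le3M.
\end{equation}
The claim is clear for $n=0$. Suppose that it holds at level $n$ but that $Y=\max_j|(\mathcal Mu^{n+1})_j|>M$. Choose $j$ and $\sigma\in\{\pm1\}$ with $\sigma(\mathcal Mu^{n+1})_j=Y$. The formula for $\mathcal M^{-1}$ gives
$$
\sigma u_j^{n+1}\ge(2\sqrt3-3)Y>0.46M.
$$
On each of $K_{j-1}$ and $K_j$, either the flux vanishes or $\sigma u_h^{n+1}\le2$ at the other endpoint. In the latter case, \eqref{steep} applies. Hence $\sigma F_{j-1}^n\le0\le\sigma F_j^n$, and \eqref{nodal} yields the contradiction $Y\le M$. As a consequence of \eqref{sup}, we have $|F_j^n|\le CM$ for all $j$ and $n$.

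\emph{Step 3: the upward jump stays in $K_0$.} Let $d_j$ be the distance from $j$ to $J$ modulo $2J$. For a large constant $\Lambda$ chosen below, set $T=1/(4\Lambda)$ and $\varrho_n=1+\Lambda t_n/h\le1+J/2$. We prove by induction on $n$ that
\begin{equation}\label{induction}
8\le\Delta_0^n\le2M,\qquad F_j^l=0\quad\text{whenever }l<n,\ j\ne0,\ d_j>\varrho_l.
\end{equation}
This is true for $n=0$. Assume it for some $n$, and let $G_j=\sum_{l<n}\tau_lF_j^l/h$. For $j\neq0$, only the steps with $\varrho_l\ge d_j$ contribute, so
$$
|G_j|\le\frac{CM}\Lambda(\varrho_n-d_j)_+\qquad\forall j\ne0.
$$
Denote the unit vectors by $\mathbf e_j$. Summation of \eqref{nodal} gives
\begin{equation}\label{decomp}
u^n=u^0+G_0\omega+z,\qquad\omega=\mathcal M^{-1}(\mathbf e_1-\mathbf e_0),\qquad z=\sum_{j\ne0}G_j\mathcal M^{-1}(\mathbf e_{j+1}-\mathbf e_j).
\end{equation}
The coefficients of $\mathcal M^{-1}$ decay geometrically. If $d_i\ge\varrho_n-1$, we therefore have
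$$
|z_i|\le\frac{CM}\Lambda\sum_{l\ge0}(l+1)\vartheta^l\le\frac M4,
$$
where the last inequality fixes $\Lambda$. If $d_i\ge3J/4-1$, then $z_i=o(1)$. Furthermore,
$$
\omega_1=-\omega_0=\sqrt3(1+\vartheta)+o(1),\qquad|\omega_i|\le0.3\,\omega_1\quad\text{for }i\ne0,1.
$$
It follows that $u_1^n=\frac12\Delta_0^n+o(1)$, $u_0^n=-\frac12\Delta_0^n+o(1)$ and $|G_0|\omega_1=M-\frac12\Delta_0^n+o(1)\le M$. Hence
\begin{equation}\label{plateau}
u_0^n<-3,\qquad u_1^n>3,\qquad|u_i^n-u_i^0|\le0.55M\quad\text{if }i\ne0,1,\ d_i\ge\varrho_n-1.
\end{equation}
By \eqref{smallstep}, all these nodal values keep their initial sign and have modulus greater than $2$ at level $n+1$. Therefore $F_j^n=0$ if $j\ne0$ and $d_j>\varrho_n$, which is the second part of \eqref{induction} at level $n+1$. Using this fact in \eqref{nodal}, we obtain
\begin{equation}\label{jumpode}
\frac h{\tau_n}(u_i^{n+1}-u_i^n)=\omega_iF_0^n+o(1)\quad(i=0,1),\qquad
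\frac h{\tau_n}(\Delta_0^{n+1}-\Delta_0^n)=2\omega_1F_0^n+o(1).
\end{equation}

The range of $u_h^{n+1}$ on $K_0$ contains $[1,2]$. If $\Delta_0^{n+1}>2M$, then $F_0^n\le-c\max|f'|$ by \eqref{steep}. By \eqref{jumpode}, this gives $\Delta_0^{n+1}<\Delta_0^n\le2M$, a contradiction.

Suppose instead that $\Delta_0^{n+1}<8$. Then $|u_h^{n+1}|\le8$ on $K_0$ and $|F_0^n|\le C$, so $h\|R\|_{\infty,K_0}\le C$ by \eqref{jumpode}. The function $u_h^n$ has a zero, and by \eqref{plateau} its modulus is at least $0.45M$ on a set of measure $1/4$. Thus $N_n\ge\int_\Omega E(u_h^n)\dx\ge cM^2$, and
$$
F_0^n=\frac\gamma{\Delta_0^{n+1}}-\frac{\nu_0}h\Delta_0^{n+1}\ge\frac\gamma8-\frac C{M^2}\ge\frac\gamma{16}.
$$
By \eqref{jumpode}, we get $\Delta_0^{n+1}>\Delta_0^n\ge8$, which is again a contradiction. This completes the induction.

\emph{Step 4: the limit.} In \eqref{decomp}, we have $|G_0|\le M$, $\sum_i|\omega_i|\le6$, and $z_i=o(1)$ for $|x_i|\le\frac18+h$. Hence $u_h^n-u_h^0\to0$ in $L^1(-\frac18,\frac18)$, uniformly in $n$.
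\end{proof}

\begin{remark}
In this example, the consistent mass matrix allows the solution to cross the support of $f$ within one element, where a stable balance between convection and viscosity holds it. The same failure occurs in every space dimension. Indeed, the planar extension of $u_h$ solves the corresponding scheme with multilinear elements on a uniform Cartesian mesh and the flux $(f,0,\dots,0)$, if $h_K$ denotes the edge length.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

For one-dimensional conservation laws with a uniformly convex flux, entropy viscosity alone makes implicit Galerkin approximations of any degree converge to the entropy solution. By Theorem~\ref{thm:convergence}, this holds with the standard $h^2$ scaling, with the solution-dependent normalization, and for all values of the tuning constants. By Theorem~\ref{thm:failure}, no such theorem holds for general smooth fluxes, however the constants are fixed.

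Several questions remain open. Our analysis assumes exact integration and a viscosity evaluated on the current time slab, so it does not cover explicit time stepping with a lagged viscosity. We also do not know the optimal convergence rate. Finally, the potential of Section~\ref{sec:consistency} is specific to one space dimension, and the multi-dimensional Burgers equation will require a different argument.

\begin{thebibliography}{99}

\bibitem{BGP14} A.~Bonito, J.-L.~Guermond, B.~Popov, Stability analysis of explicit entropy viscosity methods for non-linear scalar conservation equations, Math. Comp. 83 (2014) 1039--1062.

\bibitem{Bu07} E.~Burman, On nonlinear artificial viscosity, discrete maximum principle and hyperbolic conservation laws, BIT 47 (2007) 715--733.

\bibitem{Bu11} E.~Burman, Error estimates for shock capturing finite element approximations of the one dimensional Burgers' equation, arXiv:1111.1182.

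\bibitem{CL91} F.~Coquel, P.~LeFloch, Convergence of finite difference schemes for conservation laws in several space dimensions: the corrected antidiffusive flux approach, Math. Comp. 57 (1991) 169--210.

\bibitem{DOW04} C.~De Lellis, F.~Otto, M.~Westdickenberg, Minimal entropy conditions for Burgers equation, Quart. Appl. Math. 62 (2004) 687--700.

\bibitem{DDW75} J.~Douglas Jr., T.~Dupont, L.~Wahlbin, The stability in $L^q$ of the $L^2$-projection into finite element function spaces, Numer. Math. 23 (1975) 193--197.

\bibitem{Evans} L.~C.~Evans, Partial Differential Equations, 2nd ed., American Mathematical Society, 2010.

\bibitem{GoPe13} F.~Golse, B.~Perthame, Optimal regularizing effect for scalar conservation laws, Rev. Mat. Iberoam. 29 (2013) 1477--1504.

\bibitem{GP08} J.-L.~Guermond, R.~Pasquetti, Entropy-based nonlinear viscosity for Fourier approximations of conservation laws, C. R. Math. Acad. Sci. Paris 346 (2008) 801--806.

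\bibitem{GPP11} J.-L.~Guermond, R.~Pasquetti, B.~Popov, Entropy viscosity method for nonlinear conservation laws, J. Comput. Phys. 230 (2011) 4248--4267.

\bibitem{JSH90} C.~Johnson, A.~Szepessy, P.~Hansbo, On the convergence of shock-capturing streamline diffusion finite element methods for hyperbolic conservation laws, Math. Comp. 54 (1990) 107--129.

\bibitem{KA17} A.~Kornelus, D.~Appel\"o, On the scaling of entropy viscosity in high order methods, arXiv:1703.06917.

\bibitem{Kr70} S.~N.~Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970) 217--243.

\bibitem{KLO23} D.~Kuzmin, M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a, P.~\"Offner, Consistency and convergence of flux-corrected finite element methods for nonlinear hyperbolic problems, arXiv preprint, 2023.

\bibitem{LO18} X.~Lamy, F.~Otto, On the regularity of weak solutions to Burgers' equation with finite entropy production, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1704.07633.

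\bibitem{Na13} M.~Nazarov, Convergence of a residual based artificial viscosity finite element method, Comput. Math. Appl. 65 (2013) 616--626.

\bibitem{NT92} H.~Nessyahu, E.~Tadmor, The convergence rate of approximate solutions for nonlinear scalar conservation laws, SIAM J. Numer. Anal. 29 (1992) 1505--1519.

\bibitem{Pa94} E.~Yu.~Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, Math. Notes 55 (1994) 517--525.

\bibitem{Sz89} A.~Szepessy, Convergence of a shock-capturing streamline diffusion finite element method for a scalar conservation law in two space dimensions, Math. Comp. 53 (1989) 527--545.

\bibitem{Ta79} L.~Tartar, Compensated compactness and applications to partial differential equations, in: Nonlinear Analysis and Mechanics: Heriot--Watt Symposium, Vol.~IV, Pitman, 1979, pp.~136--212.

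\bibitem{WS26} Y.~Wei, C.-W.~Shu, A class of high-order discontinuous-Galerkin methods satisfying infinitely many entropy conditions with provable error estimates and strong convergence for general nonlinear conservation laws, arXiv:2609.04687.

\end{thebibliography}

\end{document}
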